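\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Positivity for a partially hinged plate via the maximum principle]
{A maximum principle proof of the positivity preserving property for partially hinged plates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berchio and Falocchi proved that a rectangular plate with two opposite edges hinged and the other two free has a positive Green function whenever its Poisson ratio $\sigma$ lies in $[0,1)$. We give a short proof, which replaces their estimates of Fourier coefficients by the maximum principle for the Laplacian, applied to two auxiliary functions. The argument works for all $\sigma\in(-1,1)$, thereby confirming their conjecture on negative Poisson ratios, and it gives an explicit lower bound for the Green function.
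\end{abstract}

\maketitle

\section{Introduction}

Fourth order elliptic equations obey no general maximum principle. Whether a nonnegative load produces a nonnegative solution, the \emph{positivity preserving property} (PPP), has therefore to be decided for each domain and each set of boundary conditions; see \cite{book} for an account. For the \emph{clamped} plate, the PPP is true in balls by Boggio's formula \cite{boggio} and false in rectangles by a result of Coffman and Duffin \cite{coffman}. For the \emph{hinged} plate with Navier conditions $u=\Delta u=0$ on a smooth or convex domain, the function $v=-\Delta u$ is superharmonic and has zero boundary values, so that first $v$ and then $u$ are nonnegative. Reentrant corners may destroy this conclusion \cite{nazarov}.

This note concerns the \emph{partially hinged} plate, used by Ferrero and Gazzola \cite{fergaz} to describe the deck of a bridge. Given $\ell>0$ and $\Omega=(0,\pi)\times(-\ell,\ell)$, the deflection $u$ under a load $f$ solves
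\begin{equation}\label{plate}
\begin{cases}
\Delta^2u=f &\text{in }\Omega,\\
u=u_{xx}=0 &\text{on }\{0,\pi\}\times(-\ell,\ell),\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0\quad &\text{on }(0,\pi)\times\{-\ell,\ell\},
\end{cases}
\end{equation}
where $\sigma$ is the Poisson ratio. A positivity result in the variable $y$ alone, for loads of the form $\gamma(y)\sin(mx)$, was obtained in \cite{bffg}. Berchio and Falocchi \cite[Theorem 2.2]{ppp} then established the full PPP for $\sigma\in[0,1)$, by proving that the Green function of \eqref{plate} is strictly positive off the hinged edges. On numerical evidence they conjectured the same for $\sigma\in(-1,0)$, see \cite[Remark 2.3]{ppp}. Their theorem has since been applied to composite plates \cite{symm} and to obstacle problems \cite{obstacle}.

The proof in \cite{ppp}, which is the only one we know of, has three parts. The Green function is expanded in a sine series with explicit coefficients; these coefficients, suitably normalized, are shown to decrease with the frequency through a long chain of inequalities for hyperbolic functions; finally the series is estimated on an infinite family of subregions. None of these steps is needed below. In particular, we neither use nor reprove the monotonicity of the coefficients.

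We return instead to the argument for Navier conditions. The function $v=-\Delta u$ is still superharmonic, and the difficulty is that its sign on the free edges is unknown. To find it, we solve $\Delta\eta=v_y$ with $\eta=0$ on $\partial\Omega$, and we observe that
$$
\sigma v+(1-\sigma)(\eta_y-u_{xx})\qquad\text{and}\qquad(\ell\mp y)(v-\min v)\pm2\eta
$$
are superharmonic, with boundary conditions which force them to be nonnegative. At a minimum point of $v$ on a free edge, the two resulting inequalities give $(1+\sigma)\min v\geq0$. Hence $v\geq 0$. Since $v=-(1-\sigma)u_{xx}$ on the free edges, $u$ is concave along them, and its positivity follows.

The tools are classical. Combining a solution and its derivatives into a function which obeys a maximum principle is the method of $P$-functions \cite{sperb}, and the identity $\Delta(yv)=y\Delta v+2v_y$ behind our second function is the one underlying Almansi's representation of biharmonic functions \cite{almansi}. The mixed Dirichlet--Neumann problem solved by our first function also appears in the decomposition of Kirchhoff plate problems into second order problems due to Rafetseder and Zulehner \cite{rz}. Separation of variables, carried out for \eqref{plate} in \cite{fergaz,bffg}, serves here only to supply a dense class of smooth solutions.

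Section \ref{main} fixes the setting and contains the statements. In Section \ref{smooth} we reduce the problem to smooth loads. The core of the argument is in Section \ref{proof1}, where we prove that $u$ is superharmonic; the bound for the Green function is deduced in Section \ref{proof2}.

\section{Notations and main results}\label{main}

Throughout, $\ell>0$ and $\sigma\in(-1,1)$. We name the hinged and the free edges
$$
\Gamma_0:=\{0,\pi\}\times[-\ell,\ell],\qquad\Gamma_\pm:=[0,\pi]\times\{\pm\ell\},\qquad\Gamma:=\Gamma_+\cup\Gamma_-,
$$
and we put $\widetilde\Omega:=(0,\pi)\times[-\ell,\ell]$. As in \cite{fergaz,ppp}, we work in
$$
H^2_*(\Omega):=\{u\in H^2(\Omega):u=0\text{ on }\Gamma_0\}\subset C^0(\overline\Omega)
$$
with the bilinear form
\begin{align*}
(u,\varphi)_*&:=\int_\Omega\big[\Delta u\,\Delta\varphi+(1-\sigma)(2u_{xy}\varphi_{xy}-u_{xx}\varphi_{yy}-u_{yy}\varphi_{xx})\big]\\
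&\phantom{:}=\int_\Omega\big[(u_{xx}+\sigma u_{yy})\varphi_{xx}+2(1-\sigma)u_{xy}\varphi_{xy}+(u_{yy}+\sigma u_{xx})\varphi_{yy}\big].
\end{align*}
The second expression shows that $(u,u)_*\geq(1-|\sigma|)\|D^2u\|^2_{L^2}$. No nonzero affine function vanishes on $\Gamma_0$, so by Poincar\'e's inequality $(\cdot,\cdot)_*$ is a scalar product on $H^2_*(\Omega)$ whose norm is equivalent to that of $H^2(\Omega)$. Thus every $f\in L^2(\Omega)$ determines a unique \emph{weak solution} $u\in H^2_*(\Omega)$ of \eqref{plate}, and every $p\in\overline\Omega$ a unique \emph{Green function} $G_p\in H^2_*(\Omega)$, through
$$
(u,\varphi)_*=\int_\Omega f\varphi\qquad\text{and}\qquad(G_p,\varphi)_*=\varphi(p)\qquad\forall\varphi\in H^2_*(\Omega).
$$
The map $f\mapsto u$ is continuous from $L^2(\Omega)$ to $H^2_*(\Omega)$. Testing each equation with the solution of the other one gives
\begin{equation}\label{repr}
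u(p)=\int_\Omega G_p\,f\qquad\forall p\in\overline\Omega.
\end{equation}

Our first statement describes the shape of the loaded plate.

\begin{theorem}\label{superharmonic}
Let $\sigma\in(-1,1)$, let $f\in L^2(\Omega)$ be nonnegative and let $u$ be the weak solution of \eqref{plate}. Then $-\Delta u\geq0$ a.e.\ in $\Omega$, and the functions $x\mapsto u(x,\pm\ell)$ are concave in $[0,\pi]$.
\end{theorem}

A quantitative version of it leads to the main result.

\begin{theorem}\label{positive}
Let $\sigma\in(-1,1)$ and
$$
c:=\frac{2}{\pi(1-\sigma)(3+\sigma)\cosh(\ell)\sinh(2\ell)}\,.
$$
Then
\begin{equation}\label{lower}
G_p(x,y)\geq c\,\sin(\rho)\sin(x)\qquad\forall p=(\rho,w)\in\overline\Omega,\quad\forall(x,y)\in\overline\Omega.
\end{equation}
In particular, $G_p>0$ in $\widetilde\Omega$ for every $p\in\widetilde\Omega$, and the weak solution $u$ of \eqref{plate} with $f\in L^2(\Omega)$ satisfies
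$$
f\geq0,\ f\not\equiv0\ \text{ in }\Omega\qquad\Longrightarrow\qquad u>0\ \text{ in }\widetilde\Omega.
$$
\end{theorem}

\begin{remark}
The last sentence of Theorem \ref{positive} is \cite[Theorem 2.2]{ppp} when $\sigma\in[0,1)$, and it is the conjecture of that paper when $\sigma\in(-1,0)$. Estimate \eqref{lower} also shows that $u$ grows at least linearly away from the hinged edges. For $\sigma\in[0,1)$, a Hopf type lemma to this effect was derived in \cite{symm} from the Fourier expansion of $G_p$.
\end{remark}

\section{Reduction to smooth loads}\label{smooth}

Let $\T$ be the space of all finite sums
$$
\sum_{m=1}^M\gamma_m(y)\sin(mx),\qquad\gamma_m\in C^\infty([-\ell,\ell]).
$$
Its elements are smooth in $\overline\Omega$ and vanish on $\Gamma_0$, and $\T$ is invariant under $\partial_y$ and $\partial_{xx}$. Working in $\T$ removes all questions of regularity at the corners.

\begin{lemma}\label{solve}
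Let $f\in\T$.
\begin{itemize}
\item[(i)] There exists $\eta\in\T$ such that $\Delta\eta=f$ in $\Omega$ and $\eta=0$ on $\partial\Omega$.
\item[(ii)] The weak solution of \eqref{plate} belongs to $\T$ and satisfies \eqref{plate} pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
By linearity we may take $f=\gamma(y)\sin(mx)$. For (i), let $\eta=U(y)\sin(mx)$, where $U''-m^2U=\gamma$ and $U(\pm\ell)=0$.

For (ii), note that integration by parts gives, for $z\in\T$ and $\varphi\in H^2_*(\Omega)$,
$$
(z,\varphi)_*=\int_\Omega\varphi\,\Delta^2z+\int_0^\pi\Big[(z_{yy}+\sigma z_{xx})\varphi_y-\big(z_{yyy}+(2-\sigma)z_{xxy}\big)\varphi\Big]_{y=-\ell}^{y=\ell}dx;
$$
there are no terms on $\Gamma_0$ because $\varphi$, $\varphi_y$ and $z_{xx}+\sigma z_{yy}$ vanish there. Hence, if
$$
\begin{cases}
U''''-2m^2U''+m^4U=\gamma&\text{in }(-\ell,\ell),\\
U''-\sigma m^2U=U'''-(2-\sigma)m^2U'=0\quad&\text{at }y=\pm\ell,
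\end{cases}
$$
then $U(y)\sin(mx)$ solves \eqref{plate} both pointwise and weakly. In particular, $\gamma=0$ forces $U=0$. For a linear ordinary differential equation of order four with four boundary conditions, uniqueness implies existence, so a smooth solution $U$ exists for every $\gamma$.
\end{proof}

\begin{lemma}\label{dense}
Every nonnegative $f\in L^2(\Omega)$ is an $L^2$-limit of nonnegative elements of $\T$.
\end{lemma}

\begin{proof}
We may assume that $f$ is continuous with compact support in $\Omega$. Then $f(x,y)=\sin(x)F(\cos x,y)$, with $F$ continuous and nonnegative in $[-1,1]\times[-\ell,\ell]$. By the Weierstrass theorem, for each $\varepsilon>0$ there is a polynomial $P$ with $F\leq P\leq F+\varepsilon$ in this rectangle. The function $\sin(x)P(\cos x,y)$ lies between $f$ and $f+\varepsilon$. It belongs to $\T$, since $2\sin(mx)\cos(x)=\sin((m+1)x)+\sin((m-1)x)$.
\end{proof}

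We also recall the weak maximum principle in the form that we need.

\begin{lemma}\label{mp}
Let $h\in C^2(\overline\Omega)$ satisfy $-\Delta h\geq0$ in $\Omega$ and $h\geq0$ on $\Gamma_0$. If $h\geq0$ on $\Gamma$, or if $h_y=0$ on $\Gamma$, then $h\geq0$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $h^-:=\max\{-h,0\}$. In both cases $h^-\partial_\nu h=0$ on $\partial\Omega$, where $\nu$ is the outer normal. Therefore $0\leq-\int_\Omega h^-\Delta h=-\int_\Omega|\nabla h^-|^2$. So $h^-$ is constant, and it vanishes on $\Gamma_0$.
\end{proof}

\section{Proof of Theorem \ref{superharmonic}}\label{proof1}

Fix a nonnegative $f\in\T$, let $u\in\T$ be the solution of \eqref{plate} and set $v:=-\Delta u\in\T$. The equation and the two conditions on the free edges become
\begin{equation}\label{v}
-\Delta v=f\ \text{ in }\Omega,\qquad v=-(1-\sigma)u_{xx}\ \text{ on }\Gamma,\qquad v_y=(1-\sigma)u_{xxy}\ \text{ on }\Gamma.
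\end{equation}
By Lemma \ref{solve}(i) there is $\eta\in\T$ with
\begin{equation}\label{eta}
\Delta\eta=v_y\ \text{ in }\Omega,\qquad\eta=0\ \text{ on }\partial\Omega.
\end{equation}
The next two lemmas bound $\eta_y$ on the free edges, first from below and then from above.

\begin{lemma}\label{first}
The function $\Psi:=\sigma v+(1-\sigma)(\eta_y-u_{xx})$ solves
\begin{equation}\label{mixed}
-\Delta\Psi=f\ \text{ in }\Omega,\qquad\Psi=0\ \text{ on }\Gamma_0,\qquad\Psi_y=0\ \text{ on }\Gamma.
\end{equation}
Moreover,
\begin{equation}\label{ineq1}
(1+\sigma)v+(1-\sigma)\eta_y=\Psi\geq0\qquad\text{on }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta(\eta_y-u_{xx})=v_{yy}+v_{xx}=\Delta v$, we have $-\Delta\Psi=-\Delta v=f$. Since $\Psi\in\T$, it vanishes on $\Gamma_0$. On $\Gamma$ we have $\eta_{xx}=0$, hence $\eta_{yy}=v_y$ by \eqref{eta}, and the last identity in \eqref{v} gives
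$$
\Psi_y=\sigma v_y+(1-\sigma)v_y-(1-\sigma)u_{xxy}=0.
$$
This proves \eqref{mixed}, and $\Psi\geq0$ follows from Lemma \ref{mp}. The equality in \eqref{ineq1} comes from $-(1-\sigma)u_{xx}=v$ on $\Gamma$.
\end{proof}

\begin{lemma}\label{second}
Let $\mu:=\min_{\overline\Omega}v$. Then
\begin{equation}\label{ineq2}
2\eta_y\leq v-\mu\qquad\text{on }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\omega_\pm:=(\ell\mp y)(v-\mu)\pm2\eta$. By \eqref{v} and \eqref{eta},
$$
\Delta\omega_\pm=(\ell\mp y)\Delta v\mp2v_y\pm2v_y=-(\ell\mp y)f\leq0\qquad\text{in }\Omega,
$$
while $\omega_\pm=(\ell\mp y)(v-\mu)\geq0$ on $\partial\Omega$. By Lemma \ref{mp}, $\omega_\pm\geq0$ in $\overline\Omega$. As $\omega_\pm$ vanishes on $\Gamma_\pm$, its outer normal derivative there is nonpositive:
\[
0\geq\pm\,\partial_y\omega_\pm=-(v-\mu)+2\eta_y\qquad\text{on }\Gamma_\pm.\qedhere
\]
\end{proof}

Eliminating $\eta_y$ between the two bounds we obtain:

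\begin{proposition}\label{key}
We have $v\geq0$ in $\overline\Omega$ and $(3+\sigma)v\geq2\Psi$ on $\Gamma$.
\end{proposition}

\begin{proof}
Since $\sigma<1$, \eqref{ineq1} and \eqref{ineq2} give
\begin{equation}\label{both}
0\leq2\Psi\leq2(1+\sigma)v+(1-\sigma)(v-\mu)\qquad\text{on }\Gamma.
\end{equation}
We have $\mu\leq0$ because $v=0$ on $\Gamma_0$. Suppose that $\mu<0$. Being superharmonic, $v$ attains its minimum at a point of $\partial\Omega$, which must then belong to $\Gamma$. At this point \eqref{both} yields $0\leq2(1+\sigma)\mu$, which is impossible since $\sigma>-1$. Hence $\mu=0$, and \eqref{both} reads $2\Psi\leq(3+\sigma)v$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{superharmonic} completed.}
If $f\in\T$ is nonnegative, Proposition \ref{key} and \eqref{v} show that $-\Delta u\geq0$ in $\Omega$ and $u_{xx}\leq0$ on $\Gamma$. Superharmonicity in $\Omega$ and concavity along $\Gamma_\pm$ are preserved by convergence in $H^2_*(\Omega)\subset C^0(\overline\Omega)$, so the general case follows from Lemma \ref{dense}.\qed

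\begin{remark}
The function $\Psi$ can be found as follows. By \eqref{v}, the combination $v-(1-\sigma)u_{xx}$ has zero normal derivative on $\Gamma$, but its Laplacian contains the term $(1-\sigma)v_{xx}$, of unknown sign. The function $\eta_y-v$ also has zero normal derivative on $\Gamma$, and its Laplacian is $-v_{xx}$. Adding $(1-\sigma)(\eta_y-v)$ thus cancels the bad term, and the sum is $\Psi$.
\end{remark}

\section{Proof of Theorem \ref{positive}}\label{proof2}

We first prove the lower bound for smooth loads.

\begin{proposition}\label{bound}
Let $f\in\T$ be nonnegative and set $I:=\int_\Omega f(x,y)\sin(x)\,dx\,dy$. Then the solution of \eqref{plate} satisfies $u(x,y)\geq c\,I\sin(x)$ in $\overline\Omega$.
\end{proposition}

\begin{proof}
Let $v$ and $\Psi$ be as in Section \ref{proof1}. The harmonic function $h_\pm:=\sin(x)\cosh(\ell\pm y)$ vanishes on $\Gamma_0$, and its outer normal derivative equals $\sinh(2\ell)\sin(x)$ on $\Gamma_\pm$ and $0$ on $\Gamma_\mp$. Hence \eqref{mixed} and Green's identity give
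\begin{equation}\label{mean}
\sinh(2\ell)\int_0^\pi\Psi(t,\pm\ell)\sin(t)\,dt=\int_\Omega f\,h_\pm\geq I.
\end{equation}
The Green function of $-d^2/dx^2$ in $(0,\pi)$ with zero boundary values is
$$
K(x,t)=\frac1\pi\min\{x,t\}\big(\pi-\max\{x,t\}\big)\geq\frac1\pi\sin(x)\sin(t).
$$
By \eqref{v} and Proposition \ref{key}, on $\Gamma$ we have
$$
-u_{xx}=\frac{v}{1-\sigma}\geq\frac{2\Psi}{(1-\sigma)(3+\sigma)}\geq0.
$$
Combining these two inequalities with \eqref{mean}, we get
\begin{align*}
u(x,\pm\ell)&=-\int_0^\pi K(x,t)\,u_{xx}(t,\pm\ell)\,dt\\
&\geq\frac{2\sin(x)}{\pi(1-\sigma)(3+\sigma)}\int_0^\pi\Psi(t,\pm\ell)\sin(t)\,dt\geq c\,I\sin(x)\cosh(\ell).
\end{align*}
Therefore $u-c\,I\sin(x)\cosh(y)$ is nonnegative on $\partial\Omega$. It is superharmonic by Proposition \ref{key}, so it is nonnegative in $\overline\Omega$ by Lemma \ref{mp}. The claim follows from $\cosh(y)\geq1$.
\end{proof}

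\noindent\textbf{Proof of Theorem \ref{positive} completed.}
Fix $p=(\rho,w)\in\overline\Omega$. By \eqref{repr} and Proposition \ref{bound},
$$
\int_\Omega\big[G_p(x,y)-c\sin(\rho)\sin(x)\big]f(x,y)\,dx\,dy\geq0
$$
for every nonnegative $f\in\T$, and hence, by Lemma \ref{dense}, for every nonnegative $f\in L^2(\Omega)$. The function in brackets is thus nonnegative a.e.\ in $\Omega$, and everywhere in $\overline\Omega$ by continuity. This is \eqref{lower}. Its right hand side is strictly positive when $p$ and $(x,y)$ belong to $\widetilde\Omega$, and the implication for $u$ now follows from \eqref{repr}.\qed

\begin{thebibliography}{99}

\bibitem{almansi} E. Almansi, \emph{Sull'integrazione dell'equazione differenziale $\Delta^{2n}=0$}, Ann. Mat. Pura Appl. (3) 2 (1899), 1--51.

\bibitem{ppp} E. Berchio, A. Falocchi, \emph{A positivity preserving property result for the biharmonic operator under partially hinged boundary conditions}, Ann. Mat. Pura Appl. 200 (2021), 1651--1681. Numbered statements refer to arXiv:2004.03862.

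\bibitem{symm} E. Berchio, A. Falocchi, \emph{About symmetry in partially hinged composite plates}, arXiv:2009.06267.

\bibitem{bffg} E. Berchio, A. Falocchi, A. Ferrero, D. Ganguly, \emph{On the first frequency of reinforced partially hinged plates}, arXiv:1904.09173.

\bibitem{obstacle} E. Berchio, F. Feo, A.G. Grimaldi, \emph{Some obstacle problems for partially hinged plates and related optimization issues}, arXiv:2511.04287.

\bibitem{boggio} T. Boggio, \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo 20 (1905), 97--135.

\bibitem{coffman} C.V. Coffman, R.J. Duffin, \emph{On the structure of biharmonic functions satisfying the clamped plate conditions on a right angle}, Adv. in Appl. Math. 1 (1980), 373--389.

\bibitem{fergaz} A. Ferrero, F. Gazzola, \emph{A partially hinged rectangular plate as a model for suspension bridges}, Discrete Contin. Dyn. Syst. 35 (2015), 5879--5908.

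\bibitem{book} F. Gazzola, H.-Ch. Grunau, G. Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Mathematics 1991, Springer, Berlin, 2010.

\bibitem{nazarov} S.A. Nazarov, G. Sweers, \emph{A hinged plate equation and iterated Dirichlet Laplace operator on domains with concave corners}, J. Differential Equations 233 (2007), 151--180.

\bibitem{rz} K. Rafetseder, W. Zulehner, \emph{A decomposition result for Kirchhoff plate bending problems and a new discretization approach}, SIAM J. Numer. Anal. 56 (2018), 1961--1986; arXiv:1703.07962.

\bibitem{sperb} R.P. Sperb, \emph{Maximum principles and their applications}, Academic Press, New York, 1981.

\end{thebibliography}

\end{document}
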